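# A short proof of the Basu–Patel bound on cohomological VC-density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basu and Patel proved that a family with parameter space $X$ has cohomological VC-density at most $(p+q)\dim X$ in degree $p$ and order $q$, over both o-minimal structures and algebraically closed fields. We give a short proof of their quantitative theorem in all of its settings. One application of the five lemma replaces the simplicial and Čech machinery, and a direct induction on $\dim X$ replaces the bounds on connected components of arrangements. In the o-minimal case the proof works over any real closed field and needs neither compactness of the ambient space nor closedness of the family.

## 1. Introduction

### The theorem

Let $F\subset X\times Y$ and $\Lambda\subset Z\times Y$, with $X$ nonempty. We regard them as families $(F_x)_{x\in X}$ and $(\Lambda_z)_{z\in Z}$ of subsets of $Y$, and call the $\Lambda_z$ *test sets*. There are two settings.

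**(O)** The sets $X,Y,Z,F,\Lambda$ are definable in an o-minimal expansion of a real closed field $R$, and each $\Lambda_z$ is closed in $Y$. Cohomology is sheaf cohomology on the o-minimal site, with any constant coefficients. When $R=\mathbb R$, one may use the Euclidean topology instead.

**(A)** The schemes $X,Y,Z$ are of finite type over an algebraically closed field $k$, the scheme $Y$ is proper, and $F,\Lambda$ are closed subschemes. The parameters $x,z$ range over closed points. Cohomology is étale cohomology with coefficients in $\mathbb F_\ell$ or $\mathbb Q_\ell$, where $\ell\ne\operatorname{char}k$. When $k=\mathbb C$, one may use rational singular cohomology instead.

**Theorem.** *In either setting, fix $p\ge0$ and $q\ge1$. There is a constant $C$, depending only on the two families and on $p+q$, with the following property. Let $S\subset Z$ have at most $n$ elements, and let*
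$$A=U_1\cap\dots\cap U_q,$$
*where each $U_i$ is a union of one or more test sets $\Lambda_z$ with $z\in S$. Then, as $x$ ranges over $X$, the subgroup*
$$K_x=\ker\bigl(H^p(A)\to H^p(A\cap F_x)\bigr)$$
*takes at most $C\,n^{(p+q)\dim X}$ values.*

This contains the four main theorems of Basu and Patel [BP].

* The case $q=1$ gives [BP, Theorem 2], the bound $\nu^p(n)\le Cn^{(p+1)\dim X}$ on the number of kernels for a union of $n$ test sets.
* In [BP, Theorem 4], one has $Y=Y_1\times\dots\times Y_q$ and $A=A_1\times\dots\times A_q$, where $A_i$ is a union of $n$ members of a test family in $Y_i$. Pull these $q$ families back to $Y$ and take the disjoint union of their parameter spaces. Then $A=\bigcap_i\mathrm{pr}_i^{-1}(A_i)$, and the Theorem applies with $|S|\le qn$.
* The density is defined from the growth function $\nu$ by taking $\limsup\log\nu(n)/\log n$ and then the supremum over test families. So we obtain $\mathrm{vcd}^{p}\le(p+1)\dim X$ and $\mathrm{vcd}^{p,q}\le(p+q)\dim X$, which are [BP, Theorems 1 and 3]. For constructible parameter sets over an algebraically closed field, first replace each by a disjoint union of locally closed pieces.

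### Previous work

For $p=0$, $q=1$ and singleton test sets, the Theorem is the classical VC-density bound. See Heintz [He] and Rónyai–Babai–Ganapathy [RBG] for fields, and Basu [B2], Johnson–Laskowski [JL] and Aschenbrenner et al. [ADHMS] for o-minimal structures.

The cohomological bound is due to Basu and Patel, who also show that its exponent is sharp for semialgebraic families. The only earlier proofs I know are their two.

1. The first [BP, §§3–5] treats $q=1$. It uses simplicial spaces, cohomological descent and a page-by-page analysis of a spectral sequence of constructible sheaves.
2. The second and shorter one [BP, §7] tensors $q$ Čech resolutions, takes the derived direct image, and truncates the resulting double complex to obtain a morphism of local systems.

Both finish by counting the connected components of the realizations of $0/1$-patterns in an auxiliary arrangement. That count is derived in [BP, §4] from theorems of Basu [B2] and Basu–Parida [BPa]. For general real closed fields, [BP] appeals to a transfer argument, which it omits. For $\mathbb Q_\ell$-coefficients it refers to the pro-étale topology.

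### What is new

The contribution of this paper is the proof. It keeps Basu and Patel's insight that only intersections of $p+q$ test sets matter, and makes three simplifications.

1. We state the problem for *intersections of unions*. This class of sets is closed under the Mayer–Vietoris step, which trades one cohomological degree for one more union. A single five-lemma induction then handles all $p$ and $q$, with no resolutions or spectral sequences.
2. We count kernels directly, lowering the dimension of the parameter space by one at a cost of a factor $O(n^{p+q})$. No bound on connected components, sign patterns or classical VC-density is used. In setting (O), constructible sheaves are not needed either.
3. The proof works directly over every real closed field. In setting (A) it uses only finite coefficient sheaves, and the $\mathbb Q_\ell$ case follows by a limit.

The statement is also more general than in [BP]. The set $A$ need not be a product. In (O), the structure is arbitrary, $Y$ need not be compact, and $F$ need not be closed.

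The external inputs are standard and are stated where they are used. Besides Mayer–Vietoris, they are Hardt triviality, cell decomposition and homotopy invariance in (O). In (A) they are finiteness and base change for proper maps, Bézout's inequality, and Artin's comparison theorem over $\mathbb C$.

The techniques have precedents. Mayer–Vietoris inductions over low-order intersections are familiar from homological nerve theorems and from Basu's bounds on individual Betti numbers [B1]. Section 3 adapts the test-point method of quantifier elimination [LW] and the induction on parameters in [JL, ADHMS]. The degree count in Section 4 follows Heintz [He].

## 2. The comparison lemma

Put $s=p+q$. For $\mathbf z=(z_1,\dots,z_s)\in Z^s$, write
$$\Lambda_{\mathbf z}=\Lambda_{z_1}\cap\dots\cap\Lambda_{z_s}.$$

A *space over $Y$* means, in (O), a definable set with a continuous definable map to $Y$. In (A) it means a scheme with a morphism to $Y$, not necessarily of finite type. In this section the coefficients in (A) are $\mathbb Z/\ell^m$, for any $m\ge1$.

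For a space $E$ over $Y$ and a closed set $B\subset Y$ (definable, in (O)), let $E|B$ be the preimage of $B$ in $E$. Given $S$ and $A$ as in the Theorem, define
$$K(E)=\ker\bigl(H^p(A)\to H^p(E|A)\bigr).$$
Thus $K_x=K(F_x)$.

If $B=B'\cup B''$ with $B'$ and $B''$ closed, we have the Mayer–Vietoris exact sequence, natural in $E$:
$$
\begin{aligned}
H^{j-1}(E|B')\oplus H^{j-1}(E|B'')&\to H^{j-1}(E|B'\cap B'')\to H^j(E|B)\\
&\to H^{j}(E|B')\oplus H^{j}(E|B'')\to H^{j}(E|B'\cap B'').
\end{aligned}\tag{1}
$$
In each setting it is the long exact sequence of
$$0\to G_{E|B}\to G_{E|B'}\oplus G_{E|B''}\to G_{E|B'\cap B''}\to0,$$
where $G$ is the coefficient group and the constant sheaves are pushed forward along the closed inclusions.

**Lemma.** *Let $g:E'\to E$ be a map of spaces over $Y$. Suppose that*
$$g^*:H^*(E|\Lambda_{\mathbf z})\to H^*(E'|\Lambda_{\mathbf z})$$
*is bijective for every $\mathbf z\in S^s$. Then $K(E')=K(E)$.*

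*Proof.* Consider any expression $B=U_1\cap\dots\cap U_r$ with $r\ge1$, where each $U_i$ is written as a union of one or more test sets indexed by $S$. Give the map
$$g^*:H^j(E|B)\to H^j(E'|B)$$
the *weight* $w=j+r$. We claim that this map is injective if $w\le s$ and bijective if $w<s$. We prove the claim for all $j$ and $r$ at once, by induction on the number of $\cup$ signs in the expression.

For $j<0$ there is nothing to prove. If $j\ge0$, $w\le s$ and there are no $\cup$ signs, then $B$ is an intersection of $r\le s$ test sets. Repeating entries, we can write $B=\Lambda_{\mathbf z}$ with $\mathbf z\in S^s$, and the hypothesis applies.

Otherwise some union splits, say $U_1=U'\cup U''$. Then $B=B'\cup B''$, where
$$
\begin{aligned}
B'&=U'\cap U_2\cap\dots\cap U_r,\\
B''&=U''\cap U_2\cap\dots\cap U_r,\\
B'\cap B''&=U'\cap U''\cap U_2\cap\dots\cap U_r.
\end{aligned}
$$
All three expressions have fewer $\cup$ signs, and the last has $r+1$ factors. The five maps that $g$ induces between the sequences (1) for $E$ and $E'$ therefore have weights
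$$w-1,\quad w,\quad w,\quad w,\quad w+1,$$
and the induction hypothesis applies to all but the middle one. Now use the two halves of the five lemma.

* If $w\le s$, the first map is surjective and the second and fourth are injective. So the middle map is injective.
* If $w<s$, the second and fourth maps are surjective and the fifth is injective. So the middle map is also surjective.

This proves the claim. In particular $H^p(E|A)\to H^p(E'|A)$, which has weight $p+q=s$, is injective. Composing $H^p(A)\to H^p(E|A)$ with an injective map does not change its kernel. ∎

## 3. Proof in the o-minimal setting

We use three standard facts.

* **Hardt triviality** [vdD, Ch. 9, (1.2)]. For a definable family $(L_b)_{b\in B}$ of subsets of $Y$, there is a finite definable partition of $B$ with the following property. For each part $P$, the set $\{(b,y):b\in P,\ y\in L_b\}$ is definably homeomorphic, over $P$, to a product $P\times L$.
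* **Cell decomposition** [vdD, Ch. 3, (2.11)]. For a finite definable partition of $B\times R$, there are definable functions $f_1,\dots,f_c:B\to R$, with $c\ge1$, such that $\{b\}\times T$ lies in a single part whenever the interval $T$ contains none of the $f_i(b)$. (Take the functions bounding the cells, extended by zero.)
* **Homotopy invariance** [EJP]. If $L$ is definable, $T$ is a closed bounded interval and $t\in T$, then $H^*(T\times L)\to H^*(\{t\}\times L)$ is bijective.

Let $d=\dim X$. The set $X$ is a finite union of cells, each of which injects definably into $R^d$. Treat the cells separately, reparametrize, and extend each family by empty sets. This reduces the Theorem to the case $X=R^d$. We prove that case uniformly in an auxiliary parameter.

**Proposition.** *Let $W$ be a definable set and $(F_{w,x})_{w\in W,\,x\in R^d}$ a definable family of subsets of $Y$. There is a constant $C$ such that, for every $w\in W$ and all $n,S,A$ as in the Theorem, $K(F_{w,x})$ takes at most $Cn^{sd}$ values as $x$ ranges over $R^d$.*

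*Proof.* We use induction on $d$. The case $d=0$ is trivial. For $d\ge1$, write $x=(u,t)\in R^{d-1}\times R$.

Apply Hardt triviality to the family $F_{w,u,t}\cap\Lambda_{\mathbf z}$, and then cell decomposition with $t$ as the last coordinate. We obtain definable functions $f_1,\dots,f_c$ of $(w,u,\mathbf z)$ such that, for fixed $(w,u,\mathbf z)$, this family is a product over every interval of $t$-values that avoids all the $f_i(w,u,\mathbf z)$.

Define $c$ new definable families by
$$F^i_{(w,\mathbf z,\delta),\,u}=F_{w,\;u,\;f_i(w,u,\mathbf z)+\delta},\qquad (w,\mathbf z,\delta)\in W\times Z^s\times R,\quad u\in R^{d-1}.$$
By induction, the Proposition holds for all of them with some constant $C'$. Nothing so far depends on $n$, $S$ or $A$.

Now fix $w,n,S,A$. Call the finitely many numbers $f_i(w,u,\mathbf z)$ with $1\le i\le c$ and $\mathbf z\in S^s$ the *critical values of $u$*.

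Let $T$ be a closed bounded interval containing no critical value of $u$, and put
$$E=\{(t,y):t\in T,\ y\in F_{w,u,t}\}.$$
For each $\mathbf z\in S^s$, the space $E|\Lambda_{\mathbf z}$ is a product over $T$. By homotopy invariance, each fibre inclusion $F_{w,u,t}\to E$ satisfies the hypothesis of the Lemma. So $K(F_{w,u,t})=K(E)$ for all $t\in T$. Hence $t\mapsto K(F_{w,u,t})$ is constant on each of the open intervals into which the critical values of $u$ cut $R$.

Take any finite set of points $(u,t)\in R^d$. Choose $\varepsilon>0$ smaller than the distance between any two distinct critical values of any one of these $u$. For each of our points, either $t$ is a critical value of $u$, or it lies in the same open interval as some critical value plus or minus $\varepsilon$. Therefore
$$K(F_{w,u,t})=K\bigl(F^i_{(w,\mathbf z,\delta),\,u}\bigr)\quad\text{for some } i\le c,\ \ \mathbf z\in S^s,\ \ \delta\in\{0,\varepsilon,-\varepsilon\}.$$

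There are at most $3cn^s$ triples $(i,\mathbf z,\delta)$, and each contributes at most $C'n^{s(d-1)}$ kernels as $u$ varies. So our finite set of points yields at most $3cC'n^{sd}$ kernels. Since the finite set was arbitrary, $C=3cC'$ works. ∎

## 4. Proof in the algebraic setting

We use three standard facts.

* **Finiteness and proper base change** [SGA4, XIV.1.1 and XII.5; Mi, VI.2]. If $f$ is a proper morphism of $k$-schemes of finite type, the sheaves $\mathrm R^jf_*\mathbb F_\ell$ are constructible, vanish for large $j$, and commute with arbitrary base change. In particular, their geometric stalks are the cohomology groups of the geometric fibres.
* **Artin's comparison theorem** [SGA4, XVI.4]. For $B$ of finite type over $\mathbb C$, there is a natural isomorphism $H^*(B(\mathbb C),\mathbb Q)\otimes\mathbb Q_\ell\cong H^*(B,\mathbb Q_\ell)$.
* **Bézout's inequality** [Ha, I.7.7]. Let $V\subset\mathbb A^a$ be closed and irreducible, and let $h$ be a polynomial of degree at most $D$ that does not vanish identically on $V$. Then the irreducible components of $V\cap\{h=0\}$ have dimension $\dim V-1$, and their degrees sum to at most $D\deg V$.

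### Step 1: a list of polynomials

Replace each of $X$ and $Z$ by the disjoint union of the members of a finite affine open cover. This changes neither the sets in the two families nor $\dim X$. We may thus assume that $X$ and $Z$ are closed in affine spaces.

The projection
$$f:\{(x,\mathbf z,y):y\in F_x\cap\Lambda_{\mathbf z}\}\longrightarrow X\times Z^s$$
is proper. So there is a finite partition of $X\times Z^s$ into locally closed sets on which all the $\mathrm R^jf_*\mathbb F_\ell$ are locally constant. Write each part as a difference of two closed sets. Let $h_1,\dots,h_c$ be polynomials that include equations for all these closed sets, and let $D$ bound their degrees. A subvariety on which each $h_i$ is either identically zero or nowhere zero then lies in a single part.

Now fix $n,S,A$. Let $\mathcal P$ be the set of polynomials $h_i(\,\cdot\,,\mathbf z)$ with $1\le i\le c$ and $\mathbf z\in S^s$. It has $N\le cn^s$ members, each of degree at most $D$.

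For an irreducible closed subvariety $V\subset X$, let $V^\circ$ be the dense open subset obtained by removing the zeros of those members of $\mathcal P$ that do not vanish identically on $V$. For every $\mathbf z\in S^s$, the set $V^\circ\times\{\mathbf z\}$ lies in a single part of the partition.

### Step 2: the kernel is constant on $V^\circ$

Let $\eta=\operatorname{Spec}\overline{k(V)}$ be a geometric generic point of $V$. Given a closed point $x\in V^\circ$, let $T$ be the spectrum of the strict henselization of $\mathcal O_{V,x}$. It plays the role of the interval in Section 3: it maps into $V^\circ$, and both $x$ and $\eta$ lift to geometric points of $T$. Put $E=F\times_XT$.

For $\mathbf z\in S^s$, the map $E|\Lambda_{\mathbf z}\to T$ is the base change of $f$ along $T\to V^\circ\times\{\mathbf z\}$. Its higher direct images of $\mathbb F_\ell$ are therefore locally constant. Since $T$ is strictly local, they are constant, and their global sections are the groups $H^j(E|\Lambda_{\mathbf z},\mathbb F_\ell)$. Global sections of a constant sheaf on a connected scheme map isomorphically to every stalk. Hence, writing $F_t=F\times_X t$, the restriction
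$$H^*(E|\Lambda_{\mathbf z},\mathbb F_\ell)\to H^*(F_t|\Lambda_{\mathbf z},\mathbb F_\ell)$$
is bijective for $t=x$ and for $t=\eta$. The same holds with coefficients $\mathbb Z/\ell^m$, by induction on $m$, using the five lemma and the sequence $0\to\mathbb Z/\ell\to\mathbb Z/\ell^{m+1}\to\mathbb Z/\ell^m\to0$.

The Lemma now gives
$$K(F_x)=K(E)=K(F_\eta)$$
with coefficients $\mathbb Z/\ell^m$, for every $m$. The right-hand side does not depend on $x$.

The other coefficients follow. Kernels commute with inverse limits and with flat extension of scalars, so
$$K_x(\mathbb Q_\ell)=\Bigl(\varprojlim_m K_x(\mathbb Z/\ell^m)\Bigr)\otimes_{\mathbb Z_\ell}\mathbb Q_\ell$$
is constant on $V^\circ$. Over $\mathbb C$, the comparison theorem gives $K_x(\mathbb Q)\otimes\mathbb Q_\ell=K_x(\mathbb Q_\ell)$. A subspace is determined by its extension of scalars, so $K_x(\mathbb Q)$ is constant on $V^\circ$ as well.

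### Step 3: the count

Let $\kappa(V)$ be the number of values of $K_x$ on the closed points of $V$. We show by induction on $e=\dim V$ that
$$\kappa(V)\le(1+ND)^{e}\deg V.$$
This is clear for $e=0$. For $e\ge1$, Bézout's inequality shows that $V\setminus V^\circ$ is a union of irreducible varieties of dimension $e-1$ whose degrees sum to at most $ND\deg V$. By Step 2 and the induction hypothesis,
$$\kappa(V)\le1+ND\,(1+ND)^{e-1}\deg V\le(1+ND)^e\deg V.$$

Finally, let $\Delta$ be the sum of the degrees of the irreducible components of $X$. Summing over these components and using $N\le cn^s$, we find that $K_x$ takes at most
$$\Delta\,(1+cD)^{\dim X}\;n^{(p+q)\dim X}$$
values. The numbers $\Delta$, $c$ and $D$ do not depend on $n$, $S$ or $A$. This completes the proof of the Theorem. ∎
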